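\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{A necessary and sufficient condition for the joint Gaussian\\ approximation of Fourier transforms of stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ observations of a stationary ergodic sequence with finite variance. We prove that their Fourier transforms at any number $o(n)$ of typical frequencies are jointly close to independent Gaussian variables, in Wasserstein distance per coordinate, if and only if the sequence is orthogonal to the Pinsker $\sigma$-field. When it is not, we compute the limiting distance. The condition is equivalent to the nonadapted regularity under which Peligrad and Wu obtained the central limit theorem at one frequency. The range $o(n)$ is optimal for every non-Gaussian process. We also prove a strong law for the periodogram which is uniform over $e^{o(n)}$ test functions. No rate of dependence and no higher moment is assumed.
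\end{abstract}

\section{Introduction}\label{sec:intro}

Much of frequency domain inference rests on one working hypothesis. Given a stationary series $X_1,\dots,X_n$, the transforms
\[
\hat X_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^nX_ke^{ik\theta}
\]
at different frequencies are treated as independent complex Gaussian variables, with variances given by the spectral density. The periodogram ordinates $|\hat X_n(\theta)|^2$ are then independent and exponential. This is the basis of Whittle's likelihood and of periodogram smoothing. Our aim is to determine for which processes the hypothesis is correct, and for how many frequencies at a time.

Improving on Wu (2005), Peligrad and Wu (2010) proved the central limit theorem (CLT) for $\hat X_n(\theta)$ at almost every $\theta$, assuming only ergodicity, a second moment and the regularity condition $E(X_0|\F_{-\infty})=0$. Cohen and Conze (2013) gave another proof and treated $K$-systems. Later work covers the quenched CLT [Barrera and Peligrad (2016)], the iterated logarithm [Cuny, Merlev\`ede and Peligrad (2013)], random fields [Peligrad and Zhang (2019)] and random measures [Bj\"orklund (2026)]. Bj\"orklund also shows that a bounded continuous spectral density is not enough. These theorems give sufficient conditions. They concern a fixed number of frequencies outside an unspecified null set, while in applications the number of frequencies grows with $n$ and they lie on the grid $2\pi j/n$.

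Statistics involving many frequencies have been studied under more restrictive assumptions. See Freedman and Lane (1980), Chen and Hannan (1980) and Bercu and Bryc (2007) for the empirical distribution, and Davis and Mikosch (1999) and Lin and Liu (2009) for the maximum. Wasserstein bounds in growing dimension were obtained by Zhai (2018), Eldan, Mikulincer and Zhai (2020) and Bonis (2020) for independent summands, and by Fang, Koike and Su (2026) for martingales. For time series, the closest result is that of Liu, Yang and Zhou (2025). For functions of i.i.d.\ variables with exponential moments, geometrically decaying dependence and nondegenerate covariance, their error per coordinate vanishes in dimension $o(n/\log^{10}n)$. With polynomial moments or polynomial decay, the dimension is limited to a smaller power of $n$.

We show that regularity alone gives the joint approximation at $o(n)$ frequencies, and that in this range it is also necessary. The obstruction is the part of the process with zero entropy, which a fixed number of frequencies need not detect (Example \ref{ex:hermite}). A related phenomenon is known in information theory. Pinsker and Prelov (1994) showed that a weak signal with completely positive entropy has, to leading order, the same information rate in Gaussian noise as a Gaussian signal with the same covariances.

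We use the following framework. Let $T$ be an invertible, ergodic, measure preserving transformation of a standard Borel probability space $(\Omega,\F,P)$. For real $Y\in L^2(P)$, with norm $\|Y\|$, put $Y_k=Y\circ T^k$. The process under study is $X_k=X\circ T^k$, where $X\in L^2(P)$ is real and centered. A \emph{stationary filtration} is a nondecreasing family $\F_k=T^{-k}\F_0$, $k\in\mathbb Z$. We call $X$ \emph{regular} for it if
\begin{equation}\label{regular}
X\text{ is }\F_\infty\text{-measurable}\quad\text{and}\quad E(X|\F_{-\infty})=0 .
\end{equation}
This is the nonadapted condition in Remark 2.1 of Peligrad and Wu (2010).

The \emph{Pinsker $\sigma$-field} $\Pi$ is the largest invariant $\sigma$-field on which $T$ has zero entropy. Thus a variable $U$ with finitely many values is $\Pi$-measurable exactly when the Shannon entropy of $(U_1,\dots,U_n)$ is $o(n)$. By the theorem of Rokhlin and Sinai (1961), there is a stationary filtration with $\F_\infty=\F$ and $\F_{-\infty}=\Pi$, up to null sets.

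The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. Section \ref{sec:proofs} contains the proofs, whose main tool is a martingale CLT in relative entropy with constants that do not depend on the dimension.

\section{Main results}\label{sec:main}

Let $\lambda$ be the uniform probability on $\T=\mathbb R/2\pi\mathbb Z$, and $\lambda_n$ the uniform probability on the Fourier frequencies $\T_n=\{2\pi j/n:1\le j\le n\}$. The spectral measure of $Y$ is the measure on $\T$ with Fourier coefficients $E(Y_0Y_k)$. Write $g^Y$ for the density of its absolutely continuous part with respect to $\lambda$, and set
\[
g_n^Y(\theta)=E|\hat Y_n(\theta)|^2,\qquad \sigma_n^Y=(g_n^Y)^{1/2},\qquad \sigma^Y=(g^Y)^{1/2}.
\]
The $g_n^Y$ are the Fej\'er means of the spectral measure, so $g_n^Y\to g^Y$ almost everywhere [Zygmund (2002), Chapter III].

Let $N_1,N_2,\dots$ be independent complex Gaussian variables whose real and imaginary parts are independent $N(0,1/2)$. For $\Theta=(\theta_1,\dots,\theta_m)$ we compare the vectors
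\[
\hat Y_n(\Theta)=(\hat Y_n(\theta_j))_{j\le m}\quad\text{and}\quad G^Y(\Theta)=(\sigma^Y(\theta_j)N_j)_{j\le m}
\]
in the Wasserstein distance per coordinate,
\[
d_p(Z,Z')=\inf\Bigl(\frac1m\sum_{j=1}^mE|Z_j-Z_j'|^p\Bigr)^{1/p},\qquad p=1,2.
\]
The infimum is over all couplings of the two laws on $\mathbb C^m$.

Let $\theta_1,\theta_2,\dots$ be independent with law $\lambda$, let $\Theta_m=(\theta_1,\dots,\theta_m)$, and let $\EE$ denote integration over these frequencies. Define
\begin{equation}\label{Delta}
\Delta_n(m)=\EE\,d_2\bigl(\hat X_n(\Theta_m),G^X(\Theta_m)\bigr)^2 .
\end{equation}
The distance is computed with the frequencies held fixed, and is averaged afterwards. Finally, decompose
\[
X=R+V,\qquad V=E(X|\Pi).
\]
The sequences $(R_k)$ and $(V_k)$ are orthogonal, so $g^X=g^R+g^V$. Throughout, $(m_n)$ denotes a sequence of positive integers.

\begin{theorem}\label{thm:main}
For every $m_n=o(n)$,
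\begin{equation}\label{formula}
\limsup_{n\to\infty}\Delta_n(m_n)\le \|V\|^2+\int(\sigma^X-\sigma^R)^2\,d\lambda ,
\end{equation}
and for some $m_n=o(n)$ the sequence $\Delta_n(m_n)$ converges to the right-hand side. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Delta_n(m_n)\to0$ for every $m_n=o(n)$;
\item[\rm(b)] $E(X|\Pi)=0$;
\item[\rm(c)] $X$ is regular for some stationary filtration.
\end{itemize}
All of this remains true if $\hat X_n$ in \eqref{Delta} is evaluated at the Fourier frequency nearest to each $\theta_j$.
\end{theorem}

Recall that $T$ is a $K$-automorphism when $\Pi$ is trivial. So this class is characterized by a central limit theorem.

\begin{corollary}
$T$ is a $K$-automorphism if and only if {\rm(a)} holds for every centered $X\in L^2(P)$.
\end{corollary}

Next we fix the frequencies. A component with singular spectrum is then invisible, and this is the only change in the criterion.

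\begin{theorem}\label{thm:ae}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] for almost every sequence $(\theta_j)_{j\ge1}$,
\[
d_1\bigl(\hat X_n(\Theta_{m_n}),G^X(\Theta_{m_n})\bigr)\to0\qquad\text{for every }m_n=o(n);
\]
\item[\rm(b)] the spectral measure of $E(X|\Pi)$ is singular (possibly zero).
\end{itemize}
In particular, if $(X_k)$ has a spectral density, then {\rm(a)} holds if and only if $E(X|\Pi)=0$.
\end{theorem}

For regular $X$, the case $m_n=1$ is the CLT of Peligrad and Wu.

We turn to prescribed sets of Fourier frequencies. Let $\Lambda_n=\T_n\cap(0,\pi)$. For $J=\{\theta_1,\dots,\theta_m\}\subset\Lambda_n$ put $G_n^X(J)=(\sigma_n^X(\theta_j)N_j)_{j\le m}$. Call $(m_n)$ \emph{admissible} if there are sets $\Lambda_n'\subset\Lambda_n$ with $|\Lambda_n\setminus\Lambda_n'|=o(n)$ such that
\begin{equation}\label{admissible}
\max_{J\subset\Lambda_n',\ 1\le|J|\le m_n}d_2\bigl(\hat X_n(J),G_n^X(J)\bigr)\to0 .
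\end{equation}
Below, mixing means that $P(A\cap T^{-k}B)\to P(A)P(B)$ for all events $A,B$.

\begin{theorem}\label{thm:grid}
Assume $E(X|\Pi)=0$.
\begin{itemize}
\item[\rm(a)] If $T$ is mixing, then every $m_n=o(n)$ is admissible.
\item[\rm(b)] If $m_n=\lceil cn\rceil$ is admissible for some $c>0$, then $(X_k)$ is a Gaussian process.
\end{itemize}
\end{theorem}

The last theorem concerns a single realization and uses all the Fourier frequencies.

\begin{theorem}\label{thm:strong}
Assume $E(X|\Pi)=0$. Let $\mathcal H_n$ be nonrandom finite sets of functions $\phi:\T_n\times\mathbb C\to\mathbb R$ such that $\log|\mathcal H_n|=o(n)$ and
\begin{equation}\label{lip}
|\phi(\theta,z)-\phi(\theta,z')|\le(1+|z|+|z'|)\,|z-z'| .
\end{equation}
Then, almost surely,
\begin{equation}\label{ulln}
\max_{\phi\in\mathcal H_n}\Bigl|\frac1n\sum_{\theta\in\T_n}\bigl[\phi(\theta,\hat X_n(\theta))-E\phi(\theta,\sigma_n^X(\theta)N_1)\bigr]\Bigr|\to0 .
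\end{equation}
\end{theorem}

\begin{corollary}\label{cor:stat}
Assume $E(X|\Pi)=0$.
\begin{itemize}
\item[\rm(a)] Almost surely, the empirical distribution of the points $(\theta,\hat X_n(\theta))$, $\theta\in\T_n$, converges weakly to the law of $(\theta_1,\sigma^X(\theta_1)N_1)$.
\item[\rm(b)] Divide $\T_n$ into $o(n)$ nonrandom arcs, the longest of which has $o(n)$ points. Let $\tilde g_n(\theta)$ be the average of $|\hat X_n|^2$ over the arc containing the Fourier frequency nearest to $\theta$. Then $\int|\tilde g_n-g^X|\,d\lambda\to0$ almost surely.
\end{itemize}
\end{corollary}

Part (a) says that the annealed CLT of Peligrad and Wu holds along almost every trajectory. Part (b) says that the block averaged periodogram is strongly consistent for every regular process, however slowly the blocks grow.

\begin{remark}[Conditional form]
For arbitrary $X$, the proof of Theorem \ref{thm:main} shows that the Gaussian approximation of $\hat R_n$ holds conditionally on $\Pi$. So at $o(n)$ typical frequencies, the transform of any stationary ergodic sequence in $L^2$ is asymptotically the transform of its zero entropy part plus independent Gaussian noise.
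\end{remark}

\begin{remark}[Mixing]
Ergodicity is not enough in Theorem \ref{thm:grid}(a). Take centered i.i.d.\ variables and replace every second one by zero, choosing the parity by a fair coin. The resulting sequence is ergodic and regular, but $|\hat X_n(\theta)|=|\hat X_n(\pi-\theta)|$.
\end{remark}

\begin{remark}[The distance]
Since $d_p$ averages over coordinates, it controls normalized sums of functions of the ordinates, and suprema of such sums. It does not control the largest ordinate. Unlike the Wasserstein bounds quoted in Section \ref{sec:intro}, our theorems give no rate.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Regular sequences]
Condition \eqref{regular} holds for centered square integrable functions of i.i.d.\ sequences, causal or not. This includes long memory linear processes with square summable coefficients. It also holds for strongly mixing sequences, at any rate. In both cases the shift is mixing, so all four theorems apply. Theorems \ref{thm:main}, \ref{thm:ae} and \ref{thm:strong} also apply to all stationary ergodic martingale differences in $L^2$.
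\end{example}

\begin{example}[White noises]
Let $W_k=\sqrt2\cos(x+ky+\binom k2\alpha)$, where $x,y$ are independent and uniform on $\T$ and $\alpha/\pi$ is irrational. This is an orthonormal ergodic sequence of zero entropy. Let $(\xi_k)$ be i.i.d.\ with mean $0$ and variance $1$, independent of $(x,y)$, and put $X_k=\sqrt{1-t}\,\xi_k+\sqrt t\,W_k$ with $0\le t\le1$. Then $g^X=1$ for all $t$, while $V=\sqrt t\,W_0$. The right-hand side of \eqref{formula} is $2-2\sqrt{1-t}$.
\end{example}

\begin{example}[Finitely many frequencies do not detect entropy]\label{ex:hermite}
By Wiener and Wintner (1938), there is a symmetric singular probability on $\T$ whose Fourier coefficients satisfy $\sum|r(k)|^3<\infty$. The Gaussian sequence $(\xi_k)$ with covariances $r(k)$ is mixing and has zero entropy [see de la Rue (1993)]. Put $X_k=\xi_k^3-3\xi_k$. The proof of the Breuer--Major theorem in Nourdin and Peccati (2012), Chapter 7, bounds contractions in terms of $|r|$ only, so it is unaffected by the weights $\cos k\theta$ and $\sin k\theta$. Hence the transforms at any fixed distinct frequencies in $(0,\pi)$ are asymptotically independent and Gaussian. Yet $V=X$, and the right-hand side of \eqref{formula} is $2\|X\|^2$, the cost of the independent coupling.
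\end{example}

\section{Proofs}\label{sec:proofs}

We begin with three lemmas. The letter $K$ denotes absolute constants. We write $W_2$ for the usual quadratic Wasserstein distance, so that $d_2=W_2/\sqrt m$ on $\mathbb C^m=\mathbb R^{2m}$, and $H(\cdot|\cdot)$ for relative entropy. We use two known inequalities. If $\gamma$ is a nondegenerate Gaussian law with covariance at most $aI$, then
\begin{equation}\label{talagrand}
W_2(\mu,\gamma)^2\le2aH(\mu|\gamma)
\end{equation}
for every law $\mu$ [Talagrand (1996)]. For $d\times d$ covariance matrices,
\begin{equation}\label{ps}
W_2(N(0,\Sigma),N(0,\Sigma_0))^2\le\|\Sigma^{1/2}-\Sigma_0^{1/2}\|_{HS}^2\le\tr|\Sigma-\Sigma_0|\le\sqrt d\,\|\Sigma-\Sigma_0\|_{HS},
\end{equation}
where the middle inequality is due to Powers and St{\o}rmer (1970). Also, by the triangle inequality, Parseval's identity and Fatou's lemma,
\begin{equation}\label{parseval}
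|\sigma_n^Y-\sigma_n^{Y'}|\le\sigma_n^{Y-Y'},\quad
\int g_n^Yd\lambda=\int g_n^Yd\lambda_n=\|Y\|^2,\quad
\int(\sigma^Y-\sigma^{Y'})^2d\lambda\le\|Y-Y'\|^2 .
\end{equation}

The first lemma applies Lindeberg's method to the entropy of a smoothed martingale. Lindeberg's method was applied to mutual information by Korada and Montanari (2011), and combined with \eqref{talagrand} by Zhai (2018), in both cases for independent variables. What makes it work for martingales is that each increment lies in a nonrandom subspace of small dimension.

\begin{lemma}\label{lem:mart}
Let $\eta_1,\dots,\eta_q$ be martingale differences for a filtration $(\mathcal G_l)_{l\ge0}$, with values in $[-1,1]^r$, and let $C_l=E(\eta_l\eta_l^\top|\mathcal G_{l-1})$. Let $\Gamma_l$ be nonrandom $r\times r$ covariance matrices with entries in $[-1,1]$. Let $A_l$ be nonrandom $d\times r$ matrices whose columns have length at most $\alpha$. Put
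\[
S=\sum_lA_l\eta_l,\qquad \Sigma=\sum_lA_l\Gamma_lA_l^\top,\qquad
\tau=\sum_l\sum_{u,v}\|C_l(u,v)-\Gamma_l(u,v)\|_2 .
\]
If $0<4r\alpha\le\delta\le1$, then
\begin{equation}\label{martW}
W_2(S,N(0,\Sigma))^2\le K\bigl[\delta^2(d+\tr\Sigma^2)+\delta^{-4}\alpha^2\tau+\delta^{-5}q(r\alpha)^3\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\sim N(0,I_d)$ and $\zeta_l\sim N(0,\Gamma_l)$ be independent of each other and of $\mathcal G_q$. We first show that, whenever $r\alpha\le1/4$,
\begin{equation}\label{martH}
H\bigl(S+Z\,|\,N(0,\Sigma+I)\bigr)\le K[\alpha^2\tau+q(r\alpha)^3].
\end{equation}
Set
\[
S^{(l)}=\sum_{k\le l}A_k\eta_k+\sum_{k>l}A_k\zeta_k+Z,\qquad 0\le l\le q .
\]
Fix $l\ge1$, and let $f$ be the logarithm of the density of $S^{(l)}$. It is smooth and negative, and by Jensen's inequality it is bounded below by a quadratic function. In particular the differential entropy $h(S^{(l)})=-Ef(S^{(l)})$ is finite. Bayes' formula gives
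\[
f(y+x)-f(y)=-|x|^2/2+\log E\bigl(e^{-\langle x,Z\rangle}\,\big|\,S^{(l)}=y\bigr).
\]
So $\partial_{a_1}\cdots\partial_{a_s}f(y)$ is the joint conditional cumulant of $-\langle a_1,Z\rangle,\dots,-\langle a_s,Z\rangle$, with $\langle a_1,a_2\rangle$ subtracted when $s=2$. The conditional Jensen and H\"older inequalities yield
\begin{equation}\label{deriv}
\|\partial_{a_1}\cdots\partial_{a_s}f(S^{(l)})\|_4\le K\alpha^s,\qquad s=1,2,3,
\end{equation}
for nonrandom vectors $a_j$ of length at most $\alpha$.

We need such bounds at shifted points. Let the vector $x$ and the scalar $w\ge0$ be functions of the $\eta$'s and $\zeta$'s. For $F\ge0$, translating $Z$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{shift}
E[wF(S^{(l)}+x)]=E\bigl[wF(S^{(l)})e^{\langle x,Z\rangle-|x|^2/2}\bigr]
\le\|F(S^{(l)})\|_2\bigl(Ew^2e^{|x|^2}\bigr)^{1/2}.
\end{equation}
We have $|A_l\eta_l|\le r\alpha\le1/4$. The Gaussian vector $A_l\zeta_l$ has $E|A_l\zeta_l|^2\le1/16$, so $E\exp(4|A_l\zeta_l|^2)\le\sqrt2$. Thus, if $|x|\le|A_l\eta_l|+|A_l\zeta_l|$, the right-hand side of \eqref{shift} is at most $K\|F(S^{(l)})\|_2\|w\|_4$.

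Let $W=S^{(l)}-A_l\eta_l$. Since relative entropy is nonnegative, $h(S^{(l-1)})\le-Ef(S^{(l-1)})$, and therefore
\[
h(S^{(l-1)})-h(S^{(l)})\le Ef(W+A_l\eta_l)-Ef(W+A_l\zeta_l).
\]
Expand both terms at $W$ to second order, with integral remainder, and denote the columns of $A_l$ by $a_u$. Given $\mathcal G_{l-1}$, $Z$ and $(\zeta_k)_{k>l}$, the vector $W$ is fixed, while $\eta_l$ and $\zeta_l$ are centered with covariances $C_l$ and $\Gamma_l$. So the first order terms vanish, and the second order terms contribute
\[
\frac12\sum_{u,v}E\bigl[(C_l-\Gamma_l)(u,v)\,\partial_{a_u}\partial_{a_v}f(W)\bigr]
\le K\alpha^2\sum_{u,v}\|(C_l-\Gamma_l)(u,v)\|_2 .
\]
Here we used \eqref{deriv}, and \eqref{shift} with $F=(\partial_{a_u}\partial_{a_v}f)^2$ and $x=-A_l\eta_l$. Each remainder is a sum of $r^3$ terms. Each term is a product of three coordinates of $\eta_l$ or $\zeta_l$ and a third derivative of $f$ along columns of $A_l$. The derivative is evaluated at $S^{(l)}+x$, where $x=(t-1)A_l\eta_l$ or $x=tA_l\zeta_l-A_l\eta_l$ and $0\le t\le1$. By \eqref{deriv} and \eqref{shift}, each term has expected modulus at most $K\alpha^3$. Summing over $l$, we get
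\[
h(S^{(0)})-h(S^{(q)})\le K[\alpha^2\tau+q(r\alpha)^3].
\]
Since $S^{(0)}\sim N(0,\Sigma+I)$, the left-hand side of \eqref{martH} equals
\[
h(S^{(0)})-h(S^{(q)})+\tfrac12\tr\bigl[(\Sigma+I)^{-1}(ESS^\top-\Sigma)\bigr].
\]
The matrix $ESS^\top-\Sigma=\sum_lA_l(EC_l-\Gamma_l)A_l^\top$ has trace norm at most $\alpha^2\tau$. This proves \eqref{martH}.

Now let $G\sim N(0,\Sigma)$ be independent of $Z$. Let $Q$ be the orthogonal projection on the eigenspaces of $\Sigma$ with eigenvalues at most $\delta^{-2}$. Apply \eqref{martH} to the matrices $QA_l/\delta$, and then \eqref{talagrand} with $a=2\delta^{-2}$. This gives
\[
W_2(QS+\delta Z,\,QG+\delta Z)^2\le K[\delta^{-4}\alpha^2\tau+\delta^{-5}q(r\alpha)^3].
\]
Moreover $E|\delta Z|^2=\delta^2d$, $E|G-QG|^2\le\delta^2\tr\Sigma^2$ and $E|S-QS|^2\le\delta^2\tr\Sigma^2+\alpha^2\tau$. The triangle inequality gives \eqref{martW}.
\end{proof}

Fix a stationary filtration. Write $E_k=E(\cdot|\F_k)$ and $\mathcal P_k=E_k-E_{k-1}$. Call $Y$ \emph{elementary} if $Y=E_LU-E_{-L-1}U$ for a bounded $U$ and an integer $L\ge0$. By martingale convergence, every regular variable is an $L^2$ limit of elementary ones. As in Cohen and Conze (2013), we work first with a dense class.

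For elementary $Y$, let $C$ denote constants depending only on $Y$. Put $D_{k,u}=\mathcal P_kY_{k+u}$ for $|u|\le L$. Following Wu (2005) and Peligrad and Wu (2010), define
\[
M_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^n\sum_{|u|\le L}D_{k,u}e^{i(k+u)\theta}.
\]
The $D_{k,u}$ are bounded and $Y_k=\sum_uD_{k-u,u}$, so
\begin{equation}\label{MY}
\sup_\theta|M_n(\theta)-\hat Y_n(\theta)|\le Cn^{-1/2}\quad\text{a.s.}
\end{equation}
Hence we may take $g^Y(\theta)=E|\sum_uD_{0,u}e^{iu\theta}|^2=E|M_n(\theta)|^2$. This function is continuous, and $\sigma_n^Y\to\sigma^Y$ uniformly.

The variables $\gamma_k(u,v)=E_{-\infty}(D_{k,u}D_{k,v})$ are bounded and stationary in $k$, and
\begin{equation}\label{cov}
E_{-\infty}\bigl(M_n(\theta)M_n(\theta')\bigr)=\sum_{u,v}e^{iu\theta+iv\theta'}\,\frac1n\sum_{k=1}^n\gamma_k(u,v)e^{ik(\theta+\theta')} .
\end{equation}
To measure these conditional covariances, define
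\[
\psi_n(t)=\sum_{u,v}\Bigl|\frac1n\sum_{k=1}^n\gamma_k(u,v)e^{ikt}\Bigr|^2,\qquad
\rho_n=\sum_{u,v}\Bigl|\frac1n\sum_{k=1}^n\gamma_k(u,v)-E\gamma_0(u,v)\Bigr|^2,
\]
\[
\cE_n(\Theta)=\rho_n+\frac1m\sum_{j\ne j'}\psi_n(\theta_j-\theta_{j'})+\frac1m\sum_{j,j'}\psi_n(\theta_j+\theta_{j'}),\qquad\Theta\in\T^m .
\]
By the ergodic theorem, $\rho_n\to0$ almost surely and in mean. By Parseval's identity, $\psi_n(t)$ and $\psi_n(2t)$ have integrals at most $C/n$ under both $\lambda$ and $\lambda_n$. Consequently
\begin{equation}\label{avgE}
\int\cE_n\,d\lambda^m\le\rho_n+Cm/n,\qquad \int\cE_n\,d\lambda_n^m\le\rho_n+Cm/n .
\end{equation}

Let $P^\omega$ be a regular conditional probability given $\F_{-\infty}$. We write $d_2^\mu$ when the law of the first argument is computed under $\mu$, and $d_2^\omega$ when $\mu=P^\omega$. Since $W_2^2$ is convex in each law,
\begin{equation}\label{convex}
d_2(\cdot,\cdot)^2\le\int d_2^\omega(\cdot,\cdot)^2P(d\omega).
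\end{equation}

\begin{lemma}\label{lem:elem}
Let $Y$ be elementary, $m_n=o(n)$ and $\eps>0$. There are constants $C_\eps$, $n_0$ and events $\Omega_n$ with $P(\liminf\Omega_n)=1$ such that the following hold for $n\ge n_0$ and $m\le m_n$.
\begin{itemize}
\item[\rm(a)] For every $\Theta\in\T^m$,
\[
\int d_2^\omega\bigl(\hat Y_n(\Theta),G^Y(\Theta)\bigr)^2P(d\omega)\le\eps+C_\eps E\cE_n(\Theta).
\]
\item[\rm(b)] For almost every $\omega$, if $B\subset\Omega_n$, $P^\omega(B)\ge n^{-2}$ and $\mu=P^\omega(\cdot|B)$, then
\[
\int d_2^\mu\bigl(\hat Y_n(\Theta),G^Y(\Theta)\bigr)^2\lambda_n^m(d\Theta)\le\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity we may assume $|D_{k,u}|\le1/2$. By \eqref{MY} we may replace $\hat Y_n$ with $M_n$. Fix $\delta\in(0,1]$. It suffices to obtain both bounds with $C\delta^2$ in place of $\eps$.

\emph{Step 1. Choice of the block length.} For an integer $b\ge1$ let $k^*=b\lfloor(k-1)/b\rfloor$, and put
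\[
t_n=\frac1n\sum_{k=1}^n\sum_{u,v}\bigl|E_{k^*}(D_{k,u}D_{k,v})-\gamma_k(u,v)\bigr|^2,\qquad
w_s=\sup_{s'\ge s}\sum_{u,v}\bigl|E_{-s'}(D_{0,u}D_{0,v})-\gamma_0(u,v)\bigr|^2 .
\]
Reverse martingale convergence and boundedness give $Ew_s\to0$. The $k$th summand of $t_n$ is at most $w_s\circ T^k$ if $k-k^*\ge s$, and at most $C$ otherwise. So the ergodic theorem gives $\limsup t_n\le Ew_s+Cs/b$ almost surely. Fix $s$, and then $b$, so that this bound is less than $\delta^{12}$. Then $Et_n\le\delta^{12}$ for large $n$, and the events
\[
\Omega_n=\{t_n\le\delta^{12},\ \rho_n\le\delta^4\}
\]
satisfy $P(\liminf\Omega_n)=1$.

\emph{Step 2. Proof of} (a). Let $q=\lceil n/b\rceil$ and $r=b(2L+1)$. Let $\eta_l\in\mathbb R^r$ have coordinates $D_{k,u}1_{\{k\le n\}}$, for $(l-1)b<k\le lb$ and $|u|\le L$. Set
\[
C_l=E_{(l-1)b}(\eta_l\eta_l^\top),\quad \Gamma_l=E_{-\infty}(\eta_l\eta_l^\top),\quad
\mathcal G_l=\sigma(\eta_1,\dots,\eta_l,C_1,\dots,C_{l+1}).
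\]
The field $\mathcal G_{l-1}$ is countably generated, and $\mathcal G_{l-1}\vee\F_{-\infty}\subset\F_{(l-1)b}$. Hence, for almost every $\omega$, the $\eta_l$ are $(\mathcal G_l)$-martingale differences under $P^\omega$ with conditional covariances $C_l$. Also $\Gamma_l$, $\rho_n$ and $\psi_n$ are $P^\omega$-a.s.\ equal to their values at $\omega$. The entries of $C_l$ and $\Gamma_l$ indexed by two different times $k$ vanish. So, by the Cauchy--Schwarz inequality, the quantity $\tau$ of Lemma \ref{lem:mart} under $P^\omega$ satisfies
\begin{equation}\label{tau}
\tau\le(2L+1)\,n\,(E^\omega t_n)^{1/2}.
\end{equation}

Let $A_l$ have columns $n^{-1/2}(e^{i(k+u)\theta_j})_{j\le m}\in\mathbb R^{2m}$. Then $S=M_n(\Theta)$, $d=2m$ and $\alpha^2=m/n$, and $\Sigma$ is the covariance of $S$ under $P^\omega$. Let $\Sigma_0$ be the covariance of $G^Y(\Theta)$. From \eqref{cov} and $\overline{M_n(\theta)}=M_n(-\theta)$ we obtain
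\[
\|\Sigma-\Sigma_0\|_{HS}^2\le Cm\,\cE_n(\Theta),\qquad \tr\Sigma^2\le Cm(1+\cE_n(\Theta)).
\]
For $n$ beyond a nonrandom $n_0$ we have $4r\alpha\le\delta$ and $\delta^{-5}q(r\alpha)^3\le\delta^{-5}r^3m\sqrt{m/n}\le\delta^2m$. Combine \eqref{martW} with \eqref{ps}, and use $\sqrt x\le\delta^2+\delta^{-2}x$. The result is
\begin{equation}\label{key}
d_2^\omega\bigl(M_n(\Theta),G^Y(\Theta)\bigr)^2\le C\bigl[\delta^2+\delta^{-2}\cE_n(\Theta)+\delta^{-4}\tau/n\bigr],
\end{equation}
where $C$ does not depend on $b$ or $\delta$. By \eqref{tau}, $\int\tau\,dP\le Cn\delta^6$, and (a) follows.

\emph{Step 3. Proof of} (b). We use the conditioning argument of Marton (1996). Let $v_l$ be the total variation distance between the conditional laws of $\eta_l$ given $\mathcal G_{l-1}$ under $\mu$ and under $P^\omega$. By Pinsker's inequality and the chain rule for relative entropy,
\[
2\sum_lE_\mu v_l^2\le H(\mu|P^\omega)\le2\log n .
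\]
Under $\mu$, the vectors $\eta_l'=\eta_l-E_\mu(\eta_l|\mathcal G_{l-1})$ are martingale differences with values in $[-1,1]^r$. Let $C_l'$ be their conditional covariances, and define $M_n'$ from them in the same way as $M_n$. All entries of $\eta_l'-\eta_l$ and of $C_l'-C_l$ are at most $Kv_l$ in modulus. Parseval's identity, applied for each $u$, gives
\[
\int E_\mu|M_n-M_n'|^2d\lambda_n\le Cr\,\frac{\log n}n .
\]
Apply Lemma \ref{lem:mart} under $\mu$ to $(\eta_l')$, with the same $A_l$ and $\Gamma_l$. Since $B\subset\Omega_n$, the new value of $\tau$ is at most $Cn\delta^6+Kr^2\sqrt{n\log n}$, and $\rho_n(\omega)\le\delta^4$. The matrix $\Sigma$ is unchanged, so \eqref{key} holds for $M_n'$ under $\mu$ with this $\tau$. Integrating in $\Theta$ and using \eqref{avgE}, we get the bound $C\delta^2$ after increasing $n_0$.
\end{proof}

From now on $\pi_n$ is either the identity on $\T$ for all $n$, or the map to the nearest point of $\T_n$ for all $n$. It sends $\lambda$ to $\lambda$ or to $\lambda_n$. The next lemma is the source of the necessity statements.

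\begin{lemma}\label{lem:zero}
Let $V\in L^2(P)$ be $\Pi$-measurable. For real $w\in L^2(\lambda)$ and $\Theta\in\T^m$ put
\[
\chi_n^w(\Theta)=\sup\Bigl|\frac1m\sum_{j=1}^mw(\theta_j)\re E\bigl[\hat V_n(\pi_n\theta_j)\overline{N_j}\bigr]\Bigr| ,
\]
where the supremum is over all couplings of $P$ with the law of $N=(N_1,\dots,N_m)$. There is $m_n=o(n)$ such that $\EE\chi_n^w(\Theta_{m_n})\to0$ for every $w$.
\end{lemma}

\begin{proof}
Approximate $V$ by $\Pi$-measurable variables with finitely many values. By a diagonal choice, there are such variables $U=U^{(n)}$ with $\|V-U\|\to0$ for which the entropy $H_n$ of $(U_1,\dots,U_n)$ is $o(n)$. Take $m=m_n=o(n)$ with $H_n/m_n\to0$.

Consider any coupling, and an event $B$ of positive probability. For $x\in\mathbb R^{2m}$, Jensen's inequality gives
\[
\langle x,E(N|B)\rangle\le\log E(e^{\langle x,N\rangle}|B)\le|x|^2/4+\log(1/P(B)).
\]
With $x=2E(N|B)$ this reads $|E(N|B)|^2\le\log(1/P(B))$. Summing over the values of $(U_1,\dots,U_n)$, we get $E|E(N|U_1,\dots,U_n)|^2\le H_n$.

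In the definition of $\chi_n^w$, replace $w$ by $w1_{\{|w|\le a\}}$, then $V$ by $U$, and then $N$ by $E(N|U_1,\dots,U_n)$. The last replacement changes nothing. The Cauchy--Schwarz inequality and \eqref{parseval} give
\[
\EE\chi_n^w(\Theta_m)\le\|w1_{\{|w|>a\}}\|_{L^2(\lambda)}\|V\|+a\|V-U\|+a\|U\|\sqrt{H_n/m}.
\]
Let $n\to\infty$ and then $a\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We treat both choices of $\pi_n$ together, and write $\Theta=\Theta_{m_n}$ and $m=m_n$.

\emph{Step 1. Regular variables.} Let $R$ be any variable that is regular for a stationary filtration, and let $m_n=o(n)$. We claim that
\begin{equation}\label{condCLT}
\EE\int d_2^\omega\bigl(\hat R_n(\pi_n\Theta),G^R(\Theta)\bigr)^2P(d\omega)\to0
\end{equation}
and
\begin{equation}\label{L2}
\sigma_n^R\circ\pi_n\to\sigma^R\quad\text{in }L^2(\lambda).
\end{equation}
For an elementary $Y$, \eqref{condCLT} follows from Lemma \ref{lem:elem}(a), \eqref{avgE} and the uniform continuity of $\sigma^Y$, and \eqref{L2} follows from uniform convergence. By \eqref{parseval}, replacing $R$ with $Y$ changes the square root of the left-hand side of \eqref{condCLT} by at most $2\|R-Y\|$. The same is true of the distance in \eqref{L2}. This proves the claim.

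By \eqref{convex}, we have shown that (c) implies (a). Note also that \eqref{L2} gives $\int g^Rd\lambda=\|R\|^2$.

\emph{Step 2. The upper bound.} Take the Rokhlin--Sinai filtration. Then $R=X-V$ is regular for it, which shows that (b) implies (c). Under $P^\omega$ the vector $z=\hat V_n(\pi_n\Theta)$ is constant. Using the same $N_j$ in $G^R$ and $G^X$, we find
\[
d_2^\omega\bigl(\hat X_n(\pi_n\Theta),G^X(\Theta)\bigr)\le
d_2^\omega\bigl(\hat R_n(\pi_n\Theta),G^R(\Theta)\bigr)
+\Bigl(\frac1m\sum_j\bigl[|z_j|^2+(\sigma^X-\sigma^R)^2(\theta_j)\bigr]\Bigr)^{1/2}.
\]
The mean square of the last term over $(\Theta,\omega)$ is the right-hand side of \eqref{formula}. So \eqref{formula} follows from \eqref{condCLT} and \eqref{convex}.

\emph{Step 3. The lower bound.} Take $m_n$ from Lemma \ref{lem:zero}. By gluing, any coupling of $\hat X_n(\pi_n\Theta)$ and $G^X(\Theta)$ comes from a coupling of $P$ with the law of $N$. Expand the square and write $\hat X_n=\hat R_n+\hat V_n$ in the cross term. Bounding the part with $\hat R_n$ by the Cauchy--Schwarz inequality, we get
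\[
d_2\bigl(\hat X_n(\pi_n\Theta),G^X(\Theta)\bigr)^2\ge
\frac1m\sum_j\bigl[g_n^X(\pi_n\theta_j)+g^X(\theta_j)-2\sigma^X(\theta_j)\sigma_n^R(\pi_n\theta_j)\bigr]-2\chi_n^{\sigma^X}(\Theta).
\]
By \eqref{L2} and Lemma \ref{lem:zero},
\[
\liminf\Delta_n(m_n)\ge\|X\|^2+\int(g^X-2\sigma^X\sigma^R)\,d\lambda .
\]
Since $\|X\|^2=\|V\|^2+\int g^Rd\lambda$, this is the right-hand side of \eqref{formula}. It vanishes only if $V=0$, so (a) implies (b). \qed

\subsection{Proof of Theorem \ref{thm:ae}}

Here $\pi_n$ is the identity, and we use the Rokhlin--Sinai filtration. Condition (b) means that $g^V=0$ almost everywhere.

\emph{Step 1. Reduction of sufficiency to elementary variables.} For $f\ge0$ on $\T$, let $\mathcal Mf=\sup_mm^{-1}\sum_{j\le m}f(\theta_j)$. By the maximal ergodic inequality, $\mathcal Mf>t$ has probability at most $t^{-1}\int f\,d\lambda$. Applying this to $\sup_{n\ge k}f_n$ shows that
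\begin{equation}\label{maxerg}
0\le f_n\to0\text{ a.e. and }\sup_nf_n\in L^1(\lambda)\quad\Longrightarrow\quad\mathcal Mf_n\to0\text{ a.s.}
\end{equation}
Put $\sigma_*^Y=\sup_n\sigma_n^Y$. The Fej\'er means of a positive measure are dominated by a multiple of its Hardy--Littlewood maximal function. Hence $\lambda(\sigma_*^Y>t)\le K\|Y\|^2/t^2$, and $\int\sigma_*^Yd\lambda\le K\|Y\|$.

Assume (b). Then $\sigma^X=\sigma^R$, and $\mathcal M\sigma_n^V\to0$ almost surely by \eqref{maxerg}. For elementary $Y$ we have, almost surely, for all $m$ and $n$,
\[
d_1\bigl(\hat X_n(\Theta_m),G^X(\Theta_m)\bigr)\le d_2\bigl(\hat Y_n(\Theta_m),G^Y(\Theta_m)\bigr)+2\mathcal M\sigma_*^{R-Y}+\mathcal M\sigma_n^V .
\]
Choose elementary $Y^{(s)}$ with $\|R-Y^{(s)}\|\le4^{-s}$. By the Borel--Cantelli lemma, $\mathcal M\sigma_*^{R-Y^{(s)}}\to0$ almost surely. In view of Lemma \ref{lem:elem}(a) and \eqref{convex}, it remains to show that for each elementary $Y$ and almost every $(\theta_j)$,
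\begin{equation}\label{res}
E\cE_n(\Theta_{m_n})\to0\qquad\text{for every }m_n=o(n).
\end{equation}

\emph{Step 2. Proof of \eqref{res}.} Let $\nu$ be the sum of the spectral measures of the variables $\gamma_0(u,v)$. With $|\cdot|$ denoting the distance to $0$ in $\T$, define
\[
\kappa_n(t)=\int\min\{1,(n|t+y|)^{-2}\}\,\nu(dy).
\]
Then $E\psi_n\le K\kappa_n$. The functions $\kappa_n$ are even, bounded and nonincreasing in $n$, and $\int\kappa_nd\lambda\le C/n$. So $\kappa_n\to0$ almost everywhere. The terms $\kappa_n(2\theta_j)$ are handled by \eqref{maxerg}. What is left is to prove $U(m_n,n)/m_n\to0$, where
\[
U(m,n)=\sum_{j<j'\le m}\bigl[\kappa_n(\theta_j-\theta_{j'})+\kappa_n(\theta_j+\theta_{j'})\bigr].
\]
Each summand has constant conditional expectation given either of its two frequencies, so the summands are uncorrelated. Thus the mean and variance of $U(m,n)$ are at most $Cm^2/n$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely,
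\[
\limsup_{s\to\infty}2^{-s}U(2^s,a2^s)\le C/a\qquad\text{for all integers }a\ge1 .
\]
Also, almost surely, $U(m,n)\to0$ for each fixed $m$.

Fix frequencies with these two properties, and let $m_n=o(n)$. The second property settles subsequences on which $m_n$ is bounded. On a subsequence where $m_n\to\infty$, define $s$ by $2^{s-1}<m_n\le2^s$. Eventually $n\ge a2^s$, and then $U(m_n,n)/m_n\le2^{1-s}U(2^s,a2^s)$. Since $a$ is arbitrary, \eqref{res} follows.

\emph{Step 3. Necessity.} Assume (a), and take $m=m_n$ from Lemma \ref{lem:zero}. Let $e_n$ be the distance in (a). Since $\EE e_n^2\le4\|X\|^2$, we have $\EE e_n\to0$. Put $N_j'=N_j1_{\{|N_j|\le a\}}$ and $\beta=\|N_1-N_1'\|$. In a coupling that is optimal for $d_1$,
\begin{align*}
\frac{1-\beta^2}m\sum_j\sigma^X(\theta_j)
&\le ae_n+\frac1m\sum_j\re E\bigl[\hat X_n(\theta_j)\overline{N_j'}\bigr]\\
&\le ae_n+\frac1m\sum_j\bigl[\beta\sigma_n^X(\theta_j)+\sigma_n^R(\theta_j)\bigr]+\chi_n^1(\Theta_m).
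\end{align*}
Apply $\EE$, let $n\to\infty$ using \eqref{L2}, and then let $a\to\infty$. We obtain $\int\sigma^Xd\lambda\le\int\sigma^Rd\lambda$. As $g^X=g^R+g^V$, this forces $g^V=0$.

For the last assertion of the theorem, note that the spectral measure of $V$ is dominated by that of $X$. \qed

\subsection{Proof of Theorem \ref{thm:grid}}

(a) Let $Y$ be elementary, and let $J\subset\Lambda_n$ have $m$ points. Define $\psi_n^\circ$ in the same way as $\psi_n$, but with the $\gamma_k(u,v)$ centered. Then $\rho_n=\psi_n^\circ(0)$, and $\psi_n=\psi_n^\circ$ at the nonzero points of $\T_n$. Moreover,
\[
E\psi_n^\circ(t)=\frac1n\sum_{|k|<n}\Bigl(1-\frac{|k|}n\Bigr)c(k)e^{ikt},\qquad
c(k)=\sum_{u,v}\operatorname{Cov}(\gamma_0(u,v),\gamma_k(u,v)).
\]
It follows that
\[
E\cE_n(J)\le2\sum_{|k|<n}w_k|c(k)|,\qquad\text{where } w_k=\frac1{mn}\Bigl|\sum_{\theta\in J}e^{ik\theta}\Bigr|^2 .
\]
Here $w_k\le m/n$, and $\sum_{|k|<n}w_k\le2$ by Parseval's identity. Mixing gives $c(k)\to0$. So $E\cE_n(J)\to0$ uniformly over $|J|\le m_n$. By Lemma \ref{lem:elem}(a), \eqref{convex} and the uniform convergence of $\sigma_n^Y$, \eqref{admissible} holds for $Y$ with $\Lambda_n'=\Lambda_n$.

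By a diagonal choice, \eqref{admissible} with $\Lambda_n'=\Lambda_n$ still holds along some elementary $Y=Y^{(n)}$ with $\eps_n=\|X-Y^{(n)}\|\to0$. Now take $\Lambda_n'=\{\theta\in\Lambda_n:g_n^{X-Y}(\theta)\le\eps_n\}$. By \eqref{parseval}, at most $n\eps_n$ points are omitted. For $J\subset\Lambda_n'$, passing from $Y$ to $X$ changes the distance by at most $2\sqrt{\eps_n}$.

(b) We invert the transform on a random set of frequencies. The result is a multiple of the original process plus independent Gaussian noise, and the hypothesis forces this sum to be Gaussian.

For elementary $Y$, Burkholder's inequality and \eqref{MY} give $E|\hat Y_n(\theta)|^4\le C$. By approximation, the variables $|\hat X_n|^2$ are uniformly integrable under $\lambda_n\times P$. Hence
\begin{equation}\label{ui}
\frac1nE\max_{\theta\in\T_n}|\hat X_n(\theta)|^2\to0,\qquad
\frac1n\sum_{\theta\in\T_n\setminus(\Lambda_n'\cup-\Lambda_n')}g_n^X(\theta)\to0 .
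\end{equation}

Let $U=\sum_{l=0}^Lb_lX_l$ be a real linear combination, and put $s^2=EU^2$, $b(\theta)=\sum_lb_le^{-il\theta}$ and $z_\theta=b(\theta)\hat X_n(\theta)$. By Fourier inversion, $n^{-1/2}\sum_{\theta\in\T_n}z_\theta e^{-ik\theta}$ equals $U_k$ for $1\le k\le n-L$, and is bounded in $L^2$ for the other $L$ values of $k$. Now let $k$ be uniform on $\{1,\dots,n\}$ and independent of the process, and set
\[
y_\theta=2n^{-1/2}\re(z_\theta e^{-ik\theta}),\qquad\theta\in\Lambda_n' .
\]
Then, in probability,
\begin{equation}\label{three}
\max_\theta|y_\theta|\to0,\qquad\sum_\theta y_\theta-U_k\to0,\qquad\sum_\theta y_\theta^2\to s^2 .
\end{equation}
The first two statements follow from \eqref{ui} and orthogonality in $k$. For the third, write
\[
\sum_\theta y_\theta^2=\frac2n\sum_\theta|z_\theta|^2+\frac2n\re\sum_\theta z_\theta^2e^{-2ik\theta}.
\]
The first sum on the right tends to $s^2$ in $L^1$, by Parseval's identity, \eqref{ui} and the ergodic theorem. The points $2\theta$ are distinct in $\T_n$, so the second has mean square over $k$ at most $4n^{-2}\sum|z_\theta|^4$. This tends to $0$ in probability by \eqref{ui}.

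Fix $0<p<\min(c,1)$. Form $J$ by keeping each point of $\Lambda_n'$ independently with probability $p$, and let $\xi_n=\sum_{\theta\in J}y_\theta$. The variable $U_k$ has the law of $U$. So Taylor's formula and \eqref{three} give
\begin{equation}\label{cf}
Ee^{it\xi_n}=E\prod_\theta(1-p+pe^{ity_\theta})\to e^{-p(1-p)s^2t^2/2}\,Ee^{itpU}.
\end{equation}

Define $\xi_n'$ in the same way, with $G_n^X(J)$ in place of $\hat X_n(J)$. Given $J$ and $k$, it is centered normal with variance $2n^{-1}\sum_{\theta\in J}E|z_\theta|^2$. This sum has mean tending to $ps^2$, and its terms are uniformly small by \eqref{ui}. It therefore tends to $ps^2$ in probability, and $\xi_n'$ converges in law to $N(0,ps^2)$.

With probability tending to one, $1\le|J|\le m_n$. Given such a $J$, couple $\hat X_n(J)$ and $G_n^X(J)$ optimally, independently of $k$. Orthogonality in $k$ gives
\[
E(|\xi_n-\xi_n'|^2\,|\,J)\le\max_\theta|b(\theta)|^2\,d_2\bigl(\hat X_n(J),G_n^X(J)\bigr)^2,
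\]
which tends to $0$ uniformly in $J$. So the limit in \eqref{cf} is $e^{-ps^2t^2/2}$. This means $Ee^{itpU}=e^{-p^2s^2t^2/2}$ for all $t$. Thus every finite linear combination $U$ is Gaussian. \qed

\subsection{Proofs of Theorem \ref{thm:strong} and Corollary \ref{cor:stat}}

By Parseval's identity and the ergodic theorem, $\int|\hat Y_n|^2d\lambda_n\to\|Y\|^2$ almost surely for each $Y\in L^2(P)$. Together with \eqref{lip} and \eqref{parseval}, this shows that replacing $X$ by $Y$ changes the upper limit of the maximum in \eqref{ulln} by at most $2(1+\|X\|+\|Y\|)\|X-Y\|$. So it is enough to treat an elementary $Y$, and then we may replace $\sigma_n^Y$ by $\sigma^Y$. Call the resulting maximum $F_n$.

Choose $m=m_n=o(n)$ with $\log(2|\mathcal H_n|)=o(m_n)$. For $\Theta\in\T_n^m$ and $z\in\mathbb C^m$ let
\[
F_\Theta(z)=\max_{\phi\in\mathcal H_n}\Bigl|\frac1m\sum_{j=1}^m\bigl[\phi(\theta_j,z_j)-E\phi(\theta_j,\sigma^Y(\theta_j)N_j)\bigr]\Bigr| .
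\]
By Jensen's inequality, $F_n\le\int F_\Theta(\hat Y_n(\Theta))\,\lambda_n^m(d\Theta)$. At $z=G^Y(\Theta)$ the summands are independent and centered. They are uniformly subexponential, by \eqref{lip} and the boundedness of $\sigma^Y$. Bernstein's inequality and a union bound give
\[
a_n:=\sup_\Theta EF_\Theta(G^Y(\Theta))\to0 .
\]
Furthermore, if a random vector $Z$ is at $d_2$-distance $x$ from $G^Y(\Theta)$, then \eqref{lip} and the Cauchy--Schwarz inequality give $EF_\Theta(Z)\le a_n+C(x+x^2)$.

Let $0<\eps<1$, take $\Omega_n$ from Lemma \ref{lem:elem}, and put $B_n=\Omega_n\cap\{F_n>\eps^{1/4}\}$. Suppose that $n\ge n_0$ and $P^\omega(B_n)\ge n^{-2}$, and let $\mu=P^\omega(\cdot|B_n)$. Outside a null set of $\omega$, Lemma \ref{lem:elem}(b) yields
\[
\eps^{1/4}\le E_\mu F_n\le a_n+C\sqrt\eps .
\]
For small $\eps$ this is impossible once $n$ exceeds a nonrandom bound. For such $n$ we therefore have $P^\omega(B_n)<n^{-2}$ almost surely, and so $P(B_n)\le n^{-2}$. The Borel--Cantelli lemma and $P(\liminf\Omega_n)=1$ give $\limsup F_n\le\eps^{1/4}$ almost surely. Letting $\eps\to0$ proves Theorem \ref{thm:strong}.

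For the corollary, let $\pi_n$ be the rounding map. Part (a) follows by applying the theorem and \eqref{L2} to each member of a countable convergence determining family of bounded $1$-Lipschitz functions on $\T\times\mathbb C$.

For part (b), let $\mathcal H_n$ consist of the functions $\pm|z|^2$ with a sign that is constant on each arc. There are $2^{o(n)}$ of them, and the maximum in \eqref{ulln} equals $\int|\tilde g_n-E\tilde g_n|\,d\lambda$. The function $E\tilde g_n$ is obtained by averaging $g_n^X\circ\pi_n$ over the cells of a partition of $\T$ into intervals whose mesh tends to $0$. By \eqref{L2}, $g_n^X\circ\pi_n\to g^X$ in $L^1(\lambda)$. Hence $E\tilde g_n\to g^X$ in $L^1(\lambda)$ as well. \qed

\begin{thebibliography}{99}

\bibitem{BP} Barrera, D. and Peligrad, M. (2016). Quenched limit theorems for Fourier transforms and periodogram. \emph{Bernoulli} \textbf{22} 275--301.

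\bibitem{BB} Bercu, B. and Bryc, W. (2007). Asymptotic results for empirical measures of weighted sums of independent random variables. \emph{Electron. Commun. Probab.} \textbf{12} 184--199.

\bibitem{Bj} Bj\"orklund, M. (2026). Completely positive entropy and Fourier central limit theorems for stationary random measures. arXiv:2608.22342.

\bibitem{Bo} Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} \textbf{178} 827--860.

\bibitem{CH} Chen, Z.-G. and Hannan, E. J. (1980). The distribution of periodogram ordinates. \emph{J. Time Ser. Anal.} \textbf{1} 73--82.

\bibitem{CC} Cohen, G. and Conze, J.-P. (2013). The CLT for rotated ergodic sums and related processes. \emph{Discrete Contin. Dyn. Syst.} \textbf{33} 3981--4002.

\bibitem{CMP} Cuny, C., Merlev\`ede, F. and Peligrad, M. (2013). Law of the iterated logarithm for the periodogram. \emph{Stochastic Process. Appl.} \textbf{123} 4065--4089.

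\bibitem{DM} Davis, R. A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. \emph{Ann. Probab.} \textbf{27} 522--536.

\bibitem{dlR} de la Rue, T. (1993). Entropie d'un syst\`eme dynamique gaussien: cas d'une action de $\mathbb Z^d$. \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{317} 191--194.

\bibitem{EMZ} Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} \textbf{48} 2494--2524.

\bibitem{FKS} Fang, X., Koike, Y. and Su, Z.-Y. (2026). Martingale central limit theorems in $p$-Wasserstein distance. arXiv:2609.11557.

\bibitem{FL} Freedman, D. and Lane, D. (1980). The empirical distribution of Fourier coefficients. \emph{Ann. Statist.} \textbf{8} 1244--1251.

\bibitem{KM} Korada, S. B. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. \emph{IEEE Trans. Inform. Theory} \textbf{57} 2440--2450.

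\bibitem{LL} Lin, Z. and Liu, W. (2009). On maxima of periodograms of stationary processes. \emph{Ann. Statist.} \textbf{37} 2676--2695.

\bibitem{LYZ} Liu, M., Yang, J. and Zhou, Z. (2025). Wasserstein and convex Gaussian approximations for non-stationary time series of diverging dimensionality. arXiv:2506.08723.

\bibitem{Ma} Marton, K. (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} \textbf{24} 857--866.

\bibitem{NP} Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge Univ. Press.

\bibitem{PW} Peligrad, M. and Wu, W. B. (2010). Central limit theorem for Fourier transforms of stationary processes. \emph{Ann. Probab.} \textbf{38} 2009--2022.

\bibitem{PZ} Peligrad, M. and Zhang, N. (2019). Central limit theorem for Fourier transform and periodogram of random fields. \emph{Bernoulli} \textbf{25} 499--520.

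\bibitem{PP} Pinsker, M. S. and Prelov, V. V. (1994). Information rates in stationary Gaussian channels in weak signal transmission. \emph{Probl. Peredachi Inf.} \textbf{30}(4) 3--11.

\bibitem{PS} Powers, R. T. and St{\o}rmer, E. (1970). Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} \textbf{16} 1--33.

\bibitem{RS} Rokhlin, V. A. and Sinai, Ya. G. (1961). Construction and properties of invariant measurable partitions. \emph{Dokl. Akad. Nauk SSSR} \textbf{141} 1038--1041.

\bibitem{Ta} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} \textbf{6} 587--600.

\bibitem{WW} Wiener, N. and Wintner, A. (1938). Fourier--Stieltjes transforms and singular infinite convolutions. \emph{Amer. J. Math.} \textbf{60} 513--522.

\bibitem{Wu} Wu, W. B. (2005). Fourier transforms of stationary processes. \emph{Proc. Amer. Math. Soc.} \textbf{133} 285--293.

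\bibitem{Zh} Zhai, A. (2018). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probab. Theory Related Fields} \textbf{170} 821--845.

\bibitem{Zy} Zygmund, A. (2002). \emph{Trigonometric Series}, 3rd ed. Cambridge Univ. Press.

\end{thebibliography}
\end{document}
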